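\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem*{thm}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{cor}{Corollary}

\def \Z {\mathbf{Z}}
\def \R {\mathbf{R}}
\def \Fp {\mathbf{F}_p}
\def \CP {\mathbf{C}P}
\def \HP {\mathbf{H}P}
\def \SP {\mathrm{SP}}
\def \rH {\widetilde{H}}
\def \le {\leqslant}
\def \ge {\geqslant}

\begin{document}

\title{Sweepouts by signed points and the multiplicity \\ of maps to Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gromov showed that every closed smooth $n$-manifold can be mapped to $\R^n$ with at most $4n$
points in each fibre. Karasev found manifolds which require $n/2+1$ points. We prove that, for $p$
prime, every continuous map $\CP^p \to \R^{2p}$ has a fibre with at least $2p$ points. This gives
the lower bound $n - o(n)$ in all dimensions. We also solve the corresponding problem for families
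of integral 0-cycles: every closed connected oriented $n$-manifold is swept out by cycles of degree
zero and mass at most $2\lceil n/2 \rceil$. This bound is asymptotically sharp, and is attained
when $n$ is twice a prime.
\end{abstract}

\section*{Introduction}

The \emph{multiplicity} of a map is the supremum of the cardinalities of its fibres. For a closed
connected smooth $n$-manifold $M$, let $\mu(M)$ be the least multiplicity of a continuous map
$M \to \R^n$, and let $\mu(n)$ be the supremum of these numbers in dimension $n$.

The problem of estimating $\mu(n)$ comes from Gromov \cite{Gr}, who proved that $\mu(n) \le 4n$.
In the other direction, Karasev \cite{Ka} constructed characteristic classes which force several
nearby points to have the same image. On real projective spaces they give
\begin{equation}
\mu(n) \ge n/2 + 1 \qquad (n = 2^l - 2).
\end{equation}
Further criteria of this kind are due to Blagojevi\'c and Karasev \cite{BK}. We know of no earlier
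lower bound with a leading coefficient greater than $1/2$.

Here we also keep track of \emph{signs}. On an oriented manifold, the points of a finite fibre have
local degrees which add up to zero. An obstruction which forces $p$ positive sheets will therefore
force $p$ negative sheets as well, wherever these may lie.

This leads to a second invariant. A \emph{sweepout} of an oriented $M$ is a family of integral
0-cycles of degree zero, parametrised by $S^n$, which represents the fundamental class. Let $m(M)$
be the least possible bound on the mass of the cycles of a sweepout, and $m(n)$ the supremum of
these numbers in dimension $n$. If $n \ge 4$ and $p$ is the greatest prime not exceeding $n/2$, our
main result (\ref{5.1}) is
\begin{equation}
2p \;\le\; m(n) \;\le\; 2\lceil n/2 \rceil, \qquad \qquad \mu(n) \;\ge\; m(n).
\end{equation}

Thus $m(n)$ is determined asymptotically, and exactly when $n = 2p$. For maps, the lower bound is
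doubled and holds in every dimension, with no regularity assumed. We do \emph{not} determine the
asymptotics of $\mu(n)$, which remains between $n - o(n)$ and $4n$.

Several ingredients are classical. Spaces of 0-cycles go back to Dold--Thom \cite{DT} and Almgren
\cite{Al}; see also McDuff \cite{Mc} for configurations of positive and negative particles. Summing
cohomology classes over fibres is the transfer used by Berstein--Edmonds \cite{BE} to bound the
degree of a branched covering (cf.\ Smith \cite{Sm}). The fact that the operation $P^1$ first
appears in the $p$-th symmetric product of a sphere is due to Nakaoka \cite{Na}. Steenrod squares
on spaces of cycles were applied to minimax problems by Guth \cite{Gu}. Our upper bound adapts the
cells of Fox--Neuwirth \cite{FN}.

Section 1 introduces the spaces of cycles. In Section 2 we show that the fibres of a continuous map
of finite multiplicity form a sweepout. The lower and upper bounds are proved in Sections 3 and 4,
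respectively, and put together in Section 5.

Throughout, $M$ is a closed, connected, oriented smooth manifold of dimension $n \ge 1$, and $p$ is
a prime. The first Steenrod power $P^1$ has degree $2p-2$; for $p = 2$ it stands for $Sq^2$. The
reduction modulo $p$ of an integral class $x$ is written $\bar x$.

\section{Spaces of signed points}

We recall the filtration of 0-cycles by mass, and the cohomology classes obtained by summing over
the points of a cycle.

\subsection{Cycles of bounded mass}\label{1.1}
A \emph{0-cycle} on a space $Y$ is a finite sum $\sum n_i y_i$, with integral coefficients and
distinct points $y_i$. Its \emph{degree} is $\sum n_i$ and its \emph{mass} is $\sum |n_i|$. We
write $F_s(Y)$ for the set of cycles of degree zero and mass at most $2s$, with the quotient
topology of
\begin{equation}\label{quot}
Y^s \times Y^s \to F_s(Y), \qquad (x_1, \dots, x_s;\, y_1, \dots, y_s) \mapsto
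\textstyle\sum x_i - \sum y_j .
\end{equation}
The functor $F_s$ preserves homotopies. We let $F(Y) = \mathrm{colim}\, F_s(Y)$.

If $Y$ is a compact metric space, the topology of $F_s(Y)$ is induced by the functions
\begin{equation}\label{test}
\textstyle\sum n_i y_i \mapsto \sum n_i\, g(y_i) \qquad (g \colon Y \to \R \text{ continuous}).
\end{equation}
Indeed, these define a continuous injection of a compact space into a Hausdorff space.

\subsection{Simplicial models}\label{1.2}
The equivalence relation of (\ref{quot}) is generated by permuting the $x_i$, permuting the $y_j$,
and replacing a pair $x_1 = y_1$ with any other pair of equal points. Thus $F_s(Y)$ is a finite
colimit of finite powers of $Y$. It can be formed degreewise on simplicial sets, and commutes with
geometric realisation.

When $Y$ is pointed, omitting the base point identifies $F(Y)$ with the reduced free abelian group
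on $Y$. Then $F_s(Y)$ consists of the cycles having $a \le s$ positive and $b \le s$ negative points
away from the base point. Points are always counted with multiplicity in such descriptions.

\subsection{Sweepouts}\label{1.3}
For a connected CW-complex $Y$, the Dold--Thom theorem \cite{DT} gives a natural isomorphism
$\pi_n F(Y) \cong \rH_n(Y; \Z)$. A \emph{sweepout} of $M$, of mass at most $2s$, is a pointed map
$\varphi \colon S^n \to F_s(M)$ whose class $[\varphi] \in H_n(M; \Z)$ is $\pm [M]$. The least such
number $2s$ is $m(M)$.

\subsection{Summing a cohomology class}\label{1.4}
Let $Y$ be a pointed simplicial set and $A$ an abelian group. A class $x \in \rH^k(Y; A)$ is
represented by a pointed map to the simplicial abelian group $K(A, k)$. Extending this map linearly
and restricting to $F_s(Y)$, we get a class
\begin{equation}
\tau(x) \in \rH^k(F_s(Y); A),
\end{equation}
which is natural in $Y$ and $A$. It has the following properties.

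\smallskip\noindent
(a) On the two copies of $Y$ in $F_s(Y)$ given by $y \mapsto y$ and $y \mapsto -y$, for $s \ge 1$,
the class $\tau(x)$ restricts to $x$ and $-x$, respectively.

\smallskip\noindent
(b) For $\varphi \colon S^k \to F_s(Y)$, we have
$\langle \varphi^*\tau(x), [S^k] \rangle = \langle x, [\varphi] \rangle$.

\smallskip\noindent
(c) The map $\theta \colon S^N \wedge F_s(Y) \to F_s(S^N \wedge Y)$, defined by
$t \wedge \sum n_i y_i \mapsto \sum n_i (t \wedge y_i)$, satisfies
$\theta^*\tau(\Sigma^N x) = \Sigma^N \tau(x)$.

\smallskip
The first two come from the definitions. For the third, take for $K(A, k)$ the reduced
$A$-linearisation of $S^k$. Suspension is then represented by a pairing
$S^N \wedge K(A, k) \to K(A, N+k)$ which is additive in the second variable.

\section{The fibres of a map as a sweepout}

In this section $f \colon M \to \R^n$ is a continuous map of finite multiplicity $q$. We work with
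$f$ itself, because a smooth approximation might have larger fibres.

\subsection{Local degrees}\label{2.1}
Every point $x \in M$ is isolated in its fibre, and has a local degree $d(x) \in \Z$. We say that
$x$ is \emph{essential} if $d(x) \neq 0$. The local degrees in any fibre add up to the degree of
$M \to \R^n \subset S^n$, which is zero. Additivity and local constancy of the degree also give:

\smallskip\noindent
(L) Let $f^{-1}(y) = \{x_1, \dots, x_r\}$, and let $B_1, \dots, B_r$ be disjoint closed balls around
these points. For every $y'$ sufficiently close to $y$, the fibre $f^{-1}(y')$ lies in the union of
the interiors of the $B_i$, and its local degrees in $B_i$ add up to $d(x_i)$.

\subsection{Existence of essential points}\label{2.2}

\begin{lemma}
The map $f$ has an essential point.
\end{lemma}
\begin{proof}
Since $M$ is a compact ANR, there is an $\varepsilon > 0$ such that a canonical map from $M$ to the
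nerve of any finite open cover of mesh less than $\varepsilon$ has a left homotopy inverse.

The fibres of $f$ are finite and $M$ is compact. We can therefore triangulate $\R^n$ so finely that
the preimage of the open star of each vertex is a finite disjoint union of open sets of diameter
less than $\varepsilon$. Let $N$ be the nerve of the cover of $M$ formed by all these sets.

The barycentric coordinates of $f(x)$ define a canonical map $g \colon M \to N$. We have
$f = \pi g$, where the simplicial map $\pi \colon N \to \R^n$ is injective on each simplex. In
particular $\dim N \le n$.

Now $g_*[M] \neq 0$ in $H_n(N; \Z)$, so $g$ has non-zero degree over an interior point $z$ of some
$n$-simplex. Up to sign, this degree is the sum of the numbers $d(x)$ for $x \in g^{-1}(z)$.
\end{proof}

\subsection{Regular values}\label{2.3}

\begin{lemma}
There is a dense open set $R \subset \R^n$ such that $f$ is a local homeomorphism at every essential
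point of $f^{-1}(R)$. In particular, these points have local degree $\pm 1$.
\end{lemma}
\begin{proof}
Let $e(y)$ be the number of essential points over $y$. This function is bounded by $q$, and is lower
semicontinuous by (L). In any non-empty open set it attains a maximum, and is constant near a point
where it does so. Hence it is locally constant on a dense open set $R$.

Let $y \in R$ and let $x_i$ be essential over $y$. For $y'$ in a small open neighbourhood $V$ of
$y$, the ball $B_i$ contains precisely one essential point $u(y')$ over $y'$. Applying (L) at the
points of $V$, with arbitrarily small balls, we see that $u \colon V \to M$ is continuous.

Since $fu$ is the identity, $u$ is injective. By invariance of domain it is an open embedding.
Therefore $f$ restricts to a homeomorphism $u(V) \to V$.
\end{proof}

\subsection{Multiplicity bounds mass}\label{2.4}

\begin{thm}
The formula
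\begin{equation}
\varphi(y) = \sum_{x \in f^{-1}(y)} d(x)\, x \qquad (y \in S^n = \R^n \cup \{\infty\})
\end{equation}
defines a sweepout of $M$, of mass at most $q$. Consequently $\mu(M) \ge m(M)$.
\end{thm}
\begin{proof}
There are three points to verify.

\smallskip\noindent
(A) \emph{Mass.} The cycle $\varphi(y)$ has degree zero. Its mass is at most $q$ for $y \in R$, by
\ref{2.3}. By (L), the mass of $\varphi(y)$ never exceeds that of $\varphi(y')$, for $y'$ close to
$y$. Since $R$ is dense, $\varphi$ takes values in $F_s(M)$, with $s = \lfloor q/2 \rfloor$.

\smallskip\noindent
(B) \emph{Continuity.} Let $g \colon M \to \R$ be continuous. Choose the balls in (L) so that $g$
varies by less than $\varepsilon$ on each of them. Then the values of the function (\ref{test}) on
$\varphi(y)$ and $\varphi(y')$ differ by at most $q\varepsilon$. Moreover $\varphi$ vanishes near
$\infty$.

\smallskip\noindent
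(C) \emph{Homology class.} The set where $\varphi \neq 0$ is open by (L), and non-empty by
\ref{2.2}. It therefore meets $R$, and we obtain a section $u \colon V \to M$ as in \ref{2.3}.
Take a closed ball $D \subset V$, and let
$c \colon M \to u(D)/u(\partial D) \cong S^n$ be the collapsing map.

In reduced notation, $F(c)\varphi$ sends $y \in D$ to $\pm\, cu(y)$, with a constant sign, and sends
every other point to zero. It represents a generator of $\pi_n F(S^n)$. As $c$ induces an
isomorphism on $H_n$, we conclude that $[\varphi] = \pm [M]$.
\end{proof}

\section{The first Steenrod power}

Summation need not commute with cohomology operations. We show that it commutes with $P^1$, on
reductions of integral classes, as long as there are fewer than $p$ points of each sign. Cohomology
has coefficients in $\Fp$, unless otherwise stated.

\subsection{Unions of diagonals}\label{3.1}
Let $K = K(\Z, L)$, with $L > 2p$. By the computations of Serre and Cartan,
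\begin{equation}\label{gap}
\rH^i(K) = 0 \qquad (L < i < L + 2p - 2).
\end{equation}
For $c \ge 2$, the smash power $K^{\wedge c}$ is $(2L-1)$-connected. It has therefore no reduced
cohomology in degrees $\le L + 2p - 2$.

A partition of $\{1, \dots, r\}$ into $c$ blocks determines a \emph{diagonal}
$K^{\wedge c} \subset K^{\wedge r}$, on which the coordinates in each block agree. The intersection
of two diagonals is a diagonal.

\begin{lemma}
Let $D \subset K^{\wedge r}$ be a union of diagonals, each having at most $c$ blocks. Then
$\rH^i(D) = 0$ for $L + c \le i < L + 2p - 2$.
\end{lemma}
\begin{proof}
We argue by induction on $c$ and, for a fixed $c$, on the number of diagonals. (The empty union is
the base point.) For $c = 1$ the statement is (\ref{gap}).

For $c \ge 2$, we can assume that one of the diagonals, say $\Delta$, has exactly $c$ blocks. Let
$D'$ be the union of the others. None of them contains $\Delta$, so $D' \cap \Delta$ is a union of
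diagonals with at most $c-1$ blocks. In the exact sequence
$$
\rH^{i-1}(D' \cap \Delta) \to \rH^i(D) \to \rH^i(D') \oplus \rH^i(\Delta)
$$
both outer terms vanish, in the stated range.
\end{proof}

\subsection{Commuting with summation}\label{3.2}

\begin{thm}
Let $1 \le s < p$. For every pointed simplicial set $Y$ and every $x \in \rH^k(Y; \Z)$,
\begin{equation}
P^1 \tau(\bar x) = \tau(P^1 \bar x) \qquad \text{in } \rH^{k+2p-2}(F_s(Y)).
\end{equation}
\end{thm}
\begin{proof}
Write $\delta(x)$ for the difference of the two sides. By \ref{1.4}(c) and the stability of $P^1$,
we have $\theta^*\delta(\Sigma^N x) = \Sigma^N \delta(x)$. By naturality, it is thus sufficient to
treat the fundamental class $\iota$ of $K = K(\Z, L)$, with $L > 2p$.

Let $G_r \subset F_s(K)$ consist of the cycles with at most $r$ points away from the base point.
Then $G_1 = K \vee K$ and $G_{2s} = F_s(K)$. The class $\delta(\iota)$ vanishes on $G_1$, by
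\ref{1.4}(a). It remains to prove that
\begin{equation}\label{layers}
\rH^{L+2p-2}(G_r/G_{r-1}) = 0 \qquad (2 \le r \le 2s).
\end{equation}

Separating positive and negative points, we have
\begin{equation}
G_r/G_{r-1} \;=\; \bigvee_{a+b = r, \;\; a,\, b \,\le\, s}
\big( K^{\wedge r}/D_{a,b} \big) \big/ (\Sigma_a \times \Sigma_b).
\end{equation}
Here $D_{a,b}$ is the locus where one of the first $a$ coordinates equals one of the last $b$. It is
a union of diagonals with $r-1$ blocks.

The group $\Sigma_a \times \Sigma_b$ has order prime to $p$. The cohomology of each orbit space
therefore injects into that of $K^{\wedge r}/D_{a,b}$. By the connectivity of $K^{\wedge r}$,
$$
\rH^{L+2p-2}(K^{\wedge r}/D_{a,b}) \cong \rH^{L+2p-3}(D_{a,b}).
$$
The last group is zero by \ref{3.1}, since $r - 1 \le 2s - 1 \le 2p - 3$. This proves
(\ref{layers}).
\end{proof}

\subsection{The lower bound}\label{3.3}

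\begin{thm}
Suppose that $n > 2p-2$, and that a class $x \in H^{n-2p+2}(M; \Z)$ satisfies $P^1 \bar x \neq 0$.
Then $m(M) \ge 2p$, and every continuous map $M \to \R^n$ has a fibre with at least $2p$ points.
\end{thm}
\begin{proof}
Let $\varphi \colon S^n \to F_s(M)$ be a sweepout with $s < p$. The class $\varphi^*\tau(\bar x)$ is
zero, since its degree lies strictly between $0$ and $n$. By \ref{1.4}(b) and \ref{3.2},
$$
\pm \langle P^1 \bar x, [M] \rangle
= \langle \varphi^*\tau(P^1 \bar x), [S^n] \rangle
= \langle P^1 \varphi^*\tau(\bar x), [S^n] \rangle = 0.
$$
This contradicts the hypothesis. The statement on maps follows from \ref{2.4}.
\end{proof}

\subsection{Examples}\label{3.4}
(a) If $h$ generates $H^2(\CP^p; \Z)$, then $P^1 \bar h = \bar h^p \neq 0$. Every continuous map
$\CP^p \to \R^{2p}$ has therefore multiplicity at least $2p$.

\smallskip\noindent
(b) The same bound holds for $\CP^p \times S^j$, with $j \ge 1$. One takes the product of $h$ with
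the top class of the sphere, and applies the Cartan formula.

\smallskip\noindent
(c) Let $p$ be odd and $k = (p+1)/2$. A generator $z$ of $H^4(\HP^k; \Z)$ has
$P^1 \bar z = \pm 2 \bar z^k$. Thus $\mu(\HP^k) \ge 4k - 2$.

\smallskip\noindent
(d) The hypothesis of \ref{3.3} passes from $M$ to every closed connected oriented $n$-manifold
which maps to $M$ with degree prime to $p$.

\section{Sweepouts of small mass}

We prove that the inclusion $F_s(M) \to F(M)$ is $2s$-connected. Triangulating $M$ and collapsing a
maximal tree, we replace it with a homotopy equivalent complex $Y$. This is the realisation of a
finite simplicial set with a single vertex $*$. We write $F_s = F_s(Y)$.

\subsection{The fundamental group}\label{4.1}

\begin{lemma}
For $s \ge 1$, the map $\pi_1 F_s \to \pi_1 F(Y) = H_1(Y; \Z)$ is an isomorphism.
\end{lemma}
\begin{proof}
The space $F_1$ is $Y \times Y$ with its diagonal collapsed. By van Kampen's theorem, $\pi_1 F_1$ is
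the quotient of $\pi_1 Y \times \pi_1 Y$ by the normal closure of the diagonal. This is
$H_1(Y; \Z)$, and the statement holds for $s = 1$.

It is now sufficient to show that $\pi_1 F_1 \to \pi_1 F_s$ is surjective. The simplicial set $F_s$
has one vertex, and its edges are signed sums of edges of $Y$. Let such a sum be split as
$c' + c''$, without cancellation. Writing $\sigma_0, \sigma_1$ for the simplicial degeneracies, the
2-simplex $\sigma_1 c' + \sigma_0 c''$ belongs to $F_s$ and has faces $c''$, $c' + c''$, $c'$.
Hence $\pi_1 F_s$ is generated by the edges with one term, which lie in $F_1$.
\end{proof}

\subsection{Signed points in an open cell}\label{4.2}
Let us say that a locally compact space has \emph{order at least $r$} if it admits a finite
filtration by closed subsets, such that:

\smallskip\noindent
(i) each successive difference is a finite topological sum of pieces $\R^i \times [0, \infty)^j$;

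\smallskip\noindent
(ii) every piece with $j = 0$ has $i \ge r$.

\smallskip
The pieces are contractible, and those with $j > 0$ have no cohomology with compact supports. Such a
space therefore has $H^i_c = 0$ for $i < r$, with arbitrary local coefficients. Orders add under
products. Furthermore, a space has order at least $r$ if this holds for all the differences of some
finite closed filtration.

Let $E_{a,b}(U) \subset \SP^a(U) \times \SP^b(U)$ be the open set of pairs with disjoint supports,
where $\SP^a$ is the $a$-th symmetric product. Its elements are configurations of $a$ positive and
$b$ negative points, in which only points of the same sign may coincide.

\begin{lemma}
For $k \ge 1$, the space $E_{a,b}(\R^k)$ has order at least $a + b$. For $k \ge 2$, it also has
order at least $2b$.
\end{lemma}
\begin{proof}
Let $k = 1$. Reading the signs from left to right gives a word, which is locally constant on
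$E_{a,b}(\R)$. The configurations with a given word are the sequences $t_1, \dots, t_{a+b}$ with
$t_i \le t_{i+1}$ between equal signs and $t_i < t_{i+1}$ between opposite signs. They form a piece
of dimension $a + b$. This piece has $j = 0$ only if the word is alternating, and then
\begin{equation}\label{alt}
a + b + 1 \ge 2b.
\end{equation}

Let $k \ge 2$. A configuration occupies some vertical lines $\{z_l\} \times \R$, and we list the
points $z_1, \dots, z_r \in \R^{k-1}$ in lexicographic order. Its \emph{type} records the word on
each line, and the first coordinate in which each $z_l$ differs from $z_{l+1}$.

For a given type, the sequence $(z_l)$ varies in a relatively open convex cell. The dimension
$\nu$ of this cell is the number of distinct non-empty initial segments of the vectors $z_l$, so
$\nu \ge r$. A limit of configurations of one type has either the same type or a smaller value of
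$\nu$. Thus $\nu$ defines a closed filtration, whose differences are sums of types.

Each type is the product of $\R^\nu$ with one piece for each line. If $j = 0$, all the words are
alternating, and the dimension is at least $\sum_l (a_l + b_l + 1)$. Here $a_l, b_l$ count the
points on the $l$-th line. This sum is at least $a + b$, and at least $2b$ by (\ref{alt}).
\end{proof}

\subsection{Cycles of maximal mass}\label{4.3}

\begin{lemma}
We have $H^i(F_s, F_{s-1}) = 0$ for $i \le 2s - 2$, with arbitrary local coefficients on $F_s$.
\end{lemma}
\begin{proof}
These groups are the cohomology with compact supports of $F_s \setminus F_{s-1} = E_{s,s}(Y)$. Let
$U^-$ (resp.\ $U^+$) be the open subset where no negative (resp.\ positive) point lies at the
vertex. These two sets cover $E_{s,s}(Y)$. By the Mayer--Vietoris sequence and by symmetry, it
suffices to prove that $U^- \cap U^+$ and $U^-$ have order at least $2s$.

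The number of points of a given sign in a subcomplex is upper semicontinuous. Prescribing such
numbers, one after the other, therefore yields the differences of a closed filtration. We use this
repeatedly.

\smallskip\noindent
(A) In $U^- \cap U^+$, prescribe the numbers $a_e, b_e$ of positive and negative points in each open
cell $e$ of positive dimension. The resulting stratum is $\prod_e E_{a_e, b_e}(e)$. By \ref{4.2} it
has order at least $\sum (a_e + b_e) = 2s$.

\smallskip\noindent
(B) In $U^-$, first prescribe all the numbers $b_e$, and the numbers $a_e$ for $\dim e \ge 2$. There
are two cases.

\smallskip\noindent
(B$'$) No 1-cell contains a negative point. Prescribe the remaining numbers $a_e$ as well; any
positive points left over lie at the vertex. The stratum is again $\prod_e E_{a_e, b_e}(e)$. All the
negative points lie in cells of dimension at least 2, so the order is at least $\sum 2b_e = 2s$.

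\smallskip\noindent
(B$''$) Some 1-cell $e_0$ contains a negative point. Parametrise it as $(0, 1)$, and let $t$ be the
position of its first negative point. This is a continuous function on the stratum. Prescribe the
number of positive points in each of the other 1-cells, and in the interval $(t, 1)$. These numbers
are lower semicontinuous, so we obtain again the differences of a closed filtration.

The remaining positive points, say $c$ of them, lie in the half-open interval $[0, t)$, where $0$
stands for the vertex. The new stratum is thus the product of the spaces $E_{a_e, b_e}(e)$, for
$e \neq e_0$, with a space of configurations in $[0, 1)$. The latter is a sum of pieces, one for
each word of the prescribed content which begins with exactly $c$ positive signs.

If $c > 0$, the inequalities defining such a piece include $0 \le t_1$, so that it has $j > 0$. If
$c = 0$, there is no point at the vertex, and the order is at least $2s$ as in (A).
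\end{proof}

\subsection{The upper bound}\label{4.4}

\begin{thm}
For $s \ge 1$, the inclusion $F_s(M) \to F(M)$ is $2s$-connected. Consequently
$m(M) \le 2\lceil n/2 \rceil$.
\end{thm}
\begin{proof}
By \ref{4.1}, the inclusion $F_s \subset F_{s+1}$ is an isomorphism on fundamental groups. By
\ref{4.3}, its relative cohomology vanishes in degrees $\le 2s$, for all local coefficients.

The relative homology of the universal covers then vanishes in the same range. Otherwise its first
non-zero group, used as a coefficient system, would give a non-zero cohomology class. By the
relative Hurewicz theorem, the pair $(F_{s+1}, F_s)$ is $2s$-connected.

Passing to the colimit proves the first statement. In particular, the homomorphism
$\pi_n F_s(M) \to H_n(M; \Z)$ is surjective as soon as $2s \ge n$.
\end{proof}

\section{The extremal values}

We now combine the two bounds, and indicate what is left of the problem for maps.

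\subsection{The main theorem}\label{5.1}

\begin{thm}
Let $n \ge 4$, and let $p$ be the greatest prime such that $2p \le n$. Then
$$
2p \le m(n) \le 2\lceil n/2 \rceil, \qquad \qquad \mu(n) \ge m(n).
$$
In particular, $m(2p) = m(\CP^p) = 2p$ for every prime $p$.
\end{thm}
\begin{proof}
The lower bound is given by $\CP^p$ if $n = 2p$, and by $\CP^p \times S^{n-2p}$ otherwise
(\ref{3.3}, \ref{3.4}). The upper bound is \ref{4.4}, and the comparison with $\mu$ is \ref{2.4}.
\end{proof}

\begin{cor}
As $n \to \infty$, we have $m(n)/n \to 1$ and $\liminf \mu(n)/n \ge 1$. More precisely,
$m(n) \ge n - O(n^{0.525})$.
\end{cor}
\begin{proof}
For all sufficiently large $t$, the interval $[t - t^{0.525}, t]$ contains a prime \cite{BHP}.
Take $t = n/2$.
\end{proof}

\subsection{Comments}\label{5.2}
Together with Gromov's theorem, we have
$$
n - O(n^{0.525}) \;\le\; \mu(n) \;\le\; 4n.
$$
By \ref{4.4}, no argument which only uses the sweepout associated with a map can raise the lower
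bound above $n + 1$. On the other hand, the sweepouts obtained in Section 4 are not shown to come
from maps $M \to \R^n$. Whether $\mu(n) = n + O(1)$ is left open.

\begin{thebibliography}{BHP}

\bibitem[Al]{Al} F.J. Almgren, The homotopy groups of the integral cycle groups,
\emph{Topology} 1 (1962), 257--299.

\bibitem[BHP]{BHP} R.C. Baker, G. Harman and J. Pintz, The difference between consecutive primes,
II, \emph{Proc. London Math. Soc.} 83 (2001), 532--562.

\bibitem[BE]{BE} I. Berstein and A.L. Edmonds, The degree and branch set of a branched covering,
\emph{Invent. Math.} 45 (1978), 213--220.

\bibitem[BK]{BK} P.V.M. Blagojevi\'c and R. Karasev, Local multiplicity of continuous maps between
manifolds, arXiv preprint, 2016.

\bibitem[DT]{DT} A. Dold and R. Thom, Quasifaserungen und unendliche symmetrische Produkte,
\emph{Ann. of Math.} 67 (1958), 239--281.

\bibitem[FN]{FN} R. Fox and L. Neuwirth, The braid groups, \emph{Math. Scand.} 10 (1962), 119--126.

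\bibitem[Gr]{Gr} M. Gromov, Singularities, expanders and topology of maps. Part 2: From
combinatorics to topology via algebraic isoperimetry, \emph{Geom. Funct. Anal.} 20 (2010),
416--526.

\bibitem[Gu]{Gu} L. Guth, Minimax problems related to cup powers and Steenrod squares,
\emph{Geom. Funct. Anal.} 18 (2009), 1917--1987.

\bibitem[Ka]{Ka} R.N. Karasev, Multiplicity of continuous maps between manifolds, arXiv preprint,
2010.

\bibitem[Mc]{Mc} D. McDuff, Configuration spaces of positive and negative particles,
\emph{Topology} 14 (1975), 91--107.

\bibitem[Na]{Na} M. Nakaoka, Cohomology mod $p$ of symmetric products of spheres,
\emph{J. Inst. Polytech. Osaka City Univ. Ser. A} 9 (1958), 1--18.

\bibitem[Sm]{Sm} L. Smith, Transfer and ramified coverings,
\emph{Math. Proc. Cambridge Philos. Soc.} 93 (1983), 485--493.

\end{thebibliography}

\end{document}
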